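\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cf}{\mathsf{c}}
\newcommand{\sw}{\mathsf{w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Grassmannian of $3$-planes in $\C^{10}$ is sch\"on}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gr_0(3,n)$ be the locus in the Grassmannian where no Pl\"ucker coordinate vanishes. We prove that all initial degenerations of $\Gr_0(3,n)$ are smooth for $n\leq 10$. Corey and Luber proved this for $n\leq 8$ and showed that it fails for $n\geq 12$, so only $n=11$ remains undecided in rank $3$. The obstruction to smoothness is a space of stresses on a limiting point configuration. We classify these stresses and find the missing equations among the incidence theorems of plane geometry.
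\end{abstract}

\maketitle

\section{Introduction}

Following Tevelev \cite{Tevelev}, and in the formulation of Helm and Katz \cite{HelmKatz}, a closed subvariety of a torus is \emph{sch\"on} when each of its initial degenerations is smooth. A basic test case is the open subvariety $\Gr_0(r,n)$ of the complex Grassmannian on which all Pl\"ucker coordinates are nonzero. It is sch\"on for $r=2$ \cite{Tevelev}, and for $(r,n)=(3,6)$ \cite{Luxton}, $(3,7)$ \cite{Corey} and $(3,8)$ \cite{CL38}. Corey and Luber later showed that $\Gr_0(3,n)$ is not sch\"on for $n\geq 12$, and asked what happens in the cases left open \cite{CLsing}.

\begin{theorem}\label{thm:main}
The Grassmannian $\Gr_0(3,n)$ is sch\"on for all $n\leq 10$.
\end{theorem}

The proofs for $n=7,8$ identify each initial degeneration with an inverse limit of thin Schubert cells. From $n=9$ on, Pappus's theorem makes some of these limits too large \cite{KeelTevelev}, \cite[Example~8.2]{Corey}. For $n=10$ there are further incidence theorems, and the strata include open subsets of K3 surfaces; see \cite{KuhrsLisitsyn}. Our proof does not enumerate the cones of the tropical Grassmannian. Its only computer-assisted input is the following result.

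\begin{theorem}[Corey--Luber {\cite[Theorem~1.1]{CLsing}}]\label{thm:CL}
The realization scheme of a $\C$-realizable matroid of rank $3$ on at most $11$ elements is smooth over $\C$.
\end{theorem}

Let $X(3,n)$ be the quotient of $\Gr_0(3,n)$ by the diagonal torus, which is the moduli space of $n$ lines in general position in the plane. Its Chow quotient compactification is not log canonical for $n\geq 9$ \cite{KeelTevelev}. The initial degenerations of $X(3,n)$ and $\Gr_0(3,n)$ differ by a torus factor, so Theorem~\ref{thm:main}, \cite[Theorem~1.5]{LuxtonQu} and \cite[Theorem~1.4]{Tevelev} give the following.

\begin{corollary}
Let $n\leq 10$. The closure of $X(3,n)$ in the toric variety of any fan supported on its tropicalization is proper, has toroidal singularities, and has a globally generated log canonical bundle.
\end{corollary}

\begin{remark}
We do not settle $n=11$, the one remaining case in rank $3$. Our argument stops there for two reasons. A stable configuration of eleven points can have seven on a line, which is beyond \S\ref{sec:line}. Also, \S\ref{sec:distinct} would have to treat incidence structures with $12$ or $13$ lines, and Theorem~\ref{thm:CL} does not apply to their duals.
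\end{remark}

The paper is organized as follows. In \S\ref{sec:local} we build the local ring of an initial degeneration from one smooth piece for each line of a limiting configuration. The failure of these pieces to be transversal is measured by a space of stresses. We compute the pieces in \S\ref{sec:line}. In \S\ref{sec:distinct} we treat stresses of distinct points, which are the self-stresses of projective rigidity theory \cite{Berman}. In \S\ref{sec:class} we classify all other stresses, and in \S\ref{sec:proof} we find one more equation for each of them. The bracket identities used there follow the binomial proofs of Richter-Gebert \cite{RG}; see also \cite{FP}.

\section{Local rings of initial degenerations}\label{sec:local}

\subsection{Configurations}
Let $\fo=\C[[t]]$, with fraction field $K$ and $t$-adic absolute value. A \emph{configuration} $\cf$ consists of $n$ points of $\fo^2$, no three collinear, whose reductions are not all collinear. We call these points \emph{elements}, and use the same letter for an element and for the corresponding variable point of the affine plane. For a triple $T=abc$, let $[T]$ be the determinant with columns $(x_a,y_a,1)$, $(x_b,y_b,1)$, $(x_c,y_c,1)$, and put $\lambda_T=[T]/[T](\cf)$. We write $|f|$ for $|f(\cf)|$, $|abc|$ for $|[abc]|$, and $|ab|$ for the distance from $a$ to $b$.

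Rings of functions will always be localized at the ideal $\{f:|f|<1\}$. Let $\cA$ be the ring generated over $\fo$ by the coordinates and all $\lambda_T$.

\begin{lemma}\label{lem:reduce}
To prove Theorem~\ref{thm:main}, it suffices to show that $\cA$ is smooth over $\fo$ when $n=10$, at most three elements have the same reduction, and at most six reduce to points of one line.
\end{lemma}

\begin{proof}
We may assume that the weight $\sw$ is rational. By \cite[Theorem~4.1]{Payne}, every closed point of the $\sw$-initial degeneration is the reduction of a Puiseux series point of valuation $\sw$. After replacing $t$ by a root, this is a $3\times n$ matrix over $K$. Acting by $\GL_3(K)$ and rescaling columns does not change the local ring of the Gr\"obner degeneration, so we may assume that the matrix comes from a configuration. One of its minors is then a unit. Hence the ring generated by all $3n$ matrix entries and the $\lambda_T$ is a local ring of the product of the degeneration with $\GL_3$. It is also a local ring of $\operatorname{Spec}\cA\times\mathbb{G}_m^n$. So the initial degeneration is smooth at the given point if and only if $\cA$ is smooth.

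Adding an element with general reduction adjoins two variables to $\cA$, so we may take $n=10$. Since $3\nmid 10$, semistable and stable $10$-tuples in the plane are the same. By properness of the GIT quotient we may arrange, after a further root of $t$, that the reduction is stable. This is the stated condition.
\end{proof}

From now on $\cf$ is as in the lemma. A \emph{class} is the set of elements with a given reduction, and we identify it with that point of $\C^2$. It is a \emph{single}, a \emph{double point} or a \emph{triple point}. A triple point is \emph{nested} if one of its three pairs is shorter than the other two. The set of classes is the \emph{base}.

The \emph{limit line} of a pair of elements is the reduction of the line joining them. For a line $L\subset\C^2$, let $A_L$ be the set of elements reducing to points of $L$. A pair in $A_L$ is \emph{flat} on $L$ if its limit line is $L$, and \emph{steep} otherwise. A steep pair lies in one class. A triple is \emph{thin} on $L$ if all its pairs are flat on $L$. A pair within a class is \emph{pinned} if its limit line contains another class.

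\subsection{Charts}
A \emph{chart} is a local subring $R\subset\cA$ that contains the coordinates and is smooth over $\fo$. Let $\Omega(R)$ be the cotangent space of $R/t$, which has dimension $20$. For $f\in R[1/t]$, let $\|f\|$ be its $t$-adic norm and $\bar f\in R/t$ its leading form. We call $f$ a \emph{monomial} on $R$ if $f/f(\cf)$ is a unit, and then put $\delta f=d\log(f/f(\cf))\in\Omega(R)$. We write $\delta T$ for $\delta[T]$, and $f\approx g$ when $f/g\equiv1$ modulo $t$.

Suppose that $d\bar f\neq0$, that $c\in K$ satisfies $|c|<\|f\|$, and that $f/c\in\cA$. Then $R[f/c]$ is a chart, the \emph{dilatation} along $f$ (compare \cite[\S3.2]{BLR}). The kernel of $\Omega(R)\to\Omega(R[f/c])$ is spanned by $d\bar f$.

Let $R_0$ be generated by the coordinates and the displacement vectors $(b-a)/t^k$, where $|t^k|=|ab|$. These lie in $\cA$, because $b-a$ is determined by $[abc]$ and $[abd]$ for suitable $c,d$. The ring $R_0$ is a chart. Its coordinates are one position for each class and the displacement vectors along a shortest spanning tree of each class. A bracket $[T]$ is a monomial on $R_0$ exactly when $T$ is not thin.

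\subsection{Stresses}
Let $R_L$ be generated over $R_0$ by the $\lambda_T$ with $T$ thin on $L$. We show in \S\ref{sec:line} that $R_L$ is a chart. Put
\[
N_L=\ker(\Omega(R_0)\to\Omega(R_L)),
\]
and let $N_L^0\subset N_L$ be spanned by the $d\overline{[T]}$ with $T$ thin on $L$. A \emph{stress} is a family $\eta_L\in N_L$ with $\sum_L\eta_L=0$.

Let $\Omega'$ be the pushout of the $\Omega(R_L)$ over $\Omega(R_0)$. The $R_L$ generate $\cA$, so $\Omega'$ maps onto the cotangent space of $\cA/t$. Moreover $\dim\Omega'-20$ is the dimension of the space of stresses. We call linear forms on $\Omega'$ \emph{tangent vectors}. A linear form on one $\Omega(R_L)$ that vanishes on $\Omega(R_0)$ extends by zero to a tangent vector.

\begin{lemma}\label{lem:criterion}
If there is no nonzero stress, then $\cA$ is smooth. Suppose that the space of stresses has dimension one, and that $\sum_j f_j=0$. Assume each $f_j$ is a Laurent monomial in brackets times an element of $\cA$ congruent modulo $t$ to a unit of $R_0$, so that $\delta f_j\in\Omega'$ is defined. Let $\rho$ be the sum of the $\delta f_j$ with $|f_j|$ maximal, weighted by the leading coefficients of the $f_j(\cf)$. If $\rho\neq0$, then $\cA$ is smooth.
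\end{lemma}

\begin{proof}
The ring $\cA$ is flat over $\fo$ of relative dimension $20$, and $\rho$ maps to zero in the cotangent space of $\cA/t$. In both cases that space has dimension at most $20$.
\end{proof}

Call the term $f_j$ \emph{free} if some tangent vector is nonzero on $\delta f_j$ and zero on all other $\delta f_i$. At least two terms have maximal absolute value. Hence \emph{$\rho\neq0$ if all terms but at most one are free}.

\section{Computations along a line}\label{sec:line}

Fix $L$ and put $A=A_L$, so $A$ has at most six elements. If $A$ is one class, then $R_L$ is $R_0$ or one dilatation of it, and $N_L=N_L^0$. Assume that $A$ has at least two classes.

\subsection{The module of a line}
Choose coordinates so that $L=\{y=0\}$ and no limit line is vertical. Let $S$ be the smooth ring generated by the $x_a$, $a\in A$, and their normalized differences. Each $[T]$ with $T\subset A$ is a linear form in the heights $y_a$ that vanishes on affine functions of $x$. We measure heights from the chord through two fixed elements in different classes.

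Call $T\subset A$ \emph{admissible} unless it is a triple point that is thin on another line. Let $\Lambda$ be the $S$-module spanned by the admissible $\lambda_T$. Then $R_L$ is obtained from $S[\Lambda]$ by adjoining independent variables. In particular, if $\Lambda$ is free, then $R_L$ is a chart and is smooth over $S$.

A \emph{quadrilateral} is a family of triples $abc$, $ab'c'$, $a'bc'$, $a'b'c$. Its pairs of \emph{opposite} vertices are $aa'$, $bb'$, $cc'$, and its other pairs are \emph{adjacent}. Every other maximal minor of the forms $[T]$ is zero or a Laurent monomial in differences of the $x_a$. To see this, expand along an element that lies in only one triple. If each element lies in two triples and $abc$, $abd$ both occur, first replace $abd$ by $bcd$. The minor of a quadrilateral is, up to sign and writing $a$ for $x_a$,
\[
v=(a-b')(b-c')(c-a')-(a-c')(b-a')(c-b').
\]
It vanishes exactly when a projective involution exchanges opposite vertices. Exchanging $a$ with $a'$ changes $v$ at most by a sign, and similarly for $b$ and $c$.

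\begin{lemma}\label{lem:quad}
Suppose $\Lambda$ is not free. Then $R_L$ is a chart, and there is a quadrilateral $T_1,\dots,T_4$ with the following properties.
\begin{enumerate}
\item The kernel of $\Omega(S)\to\Omega(R_L)$ is spanned by $d\bar v\neq0$.
\item If $T,T_0$ are admissible and not among the $T_i$, then $[T]/[T_0]\approx m$ for a Laurent monomial $m$ in differences of adjacent vertices.
\item Each $T_i$ is thin on $L$. For each $i$, some tangent vector is nonzero on $\delta T_i$ and zero on $\Omega(R_0)$ and all other $\delta T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal minor $\Delta$ of the $\lambda_T$ of largest norm. It is not a monomial, so it belongs to a quadrilateral. The minors obtained by changing one $T_i$ are zero or monomials. Say $\Delta_0=\det(T_0,T_2,T_3,T_4)$ is the largest of them, so $\|\Delta_0\|<\|\Delta\|$. For $T$ outside the quadrilateral, a Pl\"ucker relation gives
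\[
\|\det(T_0,T,T_i,T_j)\|\leq\|\Delta_0\|^2/\|\Delta\|<\|\Delta_0\|.
\]
Write $\lambda_i=\lambda_{T_i}$. By Cramer's rule,
\begin{equation}\label{eq:cramer}
\lambda_T\in S\lambda_0+t\sum_{i\geq2}S\lambda_i,\qquad
\lambda_1\in(\Delta/\Delta_0)\lambda_0+\sum_{i\geq2}S\lambda_i.
\end{equation}
So $S[\Lambda]$ is the dilatation of $S[\lambda_0,\lambda_2,\lambda_3,\lambda_4]$ along $v$, provided $d\bar v\neq0$.

Suppose $d\bar v=0$. In each expression of $v$ as a binomial, the quotient $u$ of the two terms has value $1$ at the closed point, and $\delta u=0$. Move $a$ on the scale $\varrho$ of its distance to the nearest other element. We get $\varrho|bc|<|ab||ac|$, and the same with $b'$ for $b$ or $c'$ for $c$. If $|ab|=\varrho$, these inequalities put $b,b',c,c'$ in one class, which is impossible. So each vertex is strictly nearest to its opposite. Then $u$ has value $-1$, a contradiction. This proves (1).

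By \eqref{eq:cramer}, in the linear relation among $[abc]$, $[abd]$ and $[acd]$ the first term is negligible when $abc$ is a $T_i$. Such relations connect all the other triples, which gives (2).

For a steep pair $ab$, the $\delta[abd]$ with $d$ in another class all agree modulo $\Omega(S)$. So by \eqref{eq:cramer} they agree with $\delta T_0$. The image of $\Omega(R_0)$ therefore does not involve the independent covectors $\delta T_1,\dots,\delta T_4$, which gives (3).
\end{proof}

\subsection{Links}
The space $N_L/N_L^0$ is spanned by the differentials of certain relations that hold on $R_L$ modulo $t$. We call them \emph{links}. Each comes from a few thin triples, its \emph{leaves}, by eliminating heights. If $a_1,a_2,a_3$ lie on a line through a class $O$, let $\sigma(a)=(a_2-a_1)/(a_3-a_1)$, computed in an affine coordinate that puts $O$ at infinity.

\begin{itemize}
\item[-] \emph{Pivot link.} There are steep pairs $pp'$, $qq'$ in different classes and a fifth element $r$, the \emph{pivot}. The leaves $rpq$ and $rp'q'$ satisfy $|rpq|,|rp'q'|<|pp'||qr|=|qq'||pr|$. The relation is
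\[
\frac{y_{p'}-y_p}{x_p-x_r}\approx\frac{y_{q'}-y_q}{x_q-x_r}.
\]
The pivot is \emph{inner} if it lies in the class of $p$ or of $q$. That class is then nested, and its long pairs are flat.
\item[-] \emph{Triangle link.} There are steep pairs $pp'$, $qq'$ and elements $r,z$ outside their classes, with leaves $rzp$, $rp'q$, $zp'q'$. In a coordinate with $p=0$ and $q=\infty$, the relation is that of a pivot at $\pm rz/(z-r)$.
\item[-] \emph{Sum link.} There are three steep double points, with leaves $pqr$ and $p'q'r'$. The relation is linear in the three height differences.
\item[-] \emph{Shape link.} Here $A$ consists of a triple point $O=\{o_1,o_2,o_3\}$ and elements $a_1,a_2,a_3$ whose pairs are all flat. Either all pairs in $O$ are steep and the leaves are the $o_ia_ja_k$, or all are flat and the leaves form a quadrilateral with $o_i$ opposite $a_i$. The relation is $\sigma(O)\approx\sigma(a)$, where $\sigma(O)$ is $(o_2-o_1)/(o_3-o_1)$, computed with $y$ in the steep case and with $x$ in the flat case.
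\item[-] \emph{Involution link.} The leaves form a quadrilateral, and no class contains adjacent vertices. The relation is $\bar v=0$, a condition on the positions of the classes.
\item[-] \emph{Flat link.} The leaves form a quadrilateral, and $\{a,b\}$, $\{a',b'\}$ are flat double points. If these lie at $0$ and $\infty$, the relation is $b-a\approx cc'(1/b'-1/a')$.
\end{itemize}

For $B\subset A$, let $\Lambda(B)$ be the $\fo$-lattice spanned by the admissible $\lambda_T$ with $T\subset B$, with $x$ specialized at $\cf$. For a steep pair $e$ and an element $d$ in another class, the image $D_e$ of $\lambda_{e\cup d}$ in $\Lambda(A)/t$ does not depend on $d$. If $\Lambda$ is free, any height vector $y'$ on which $\Lambda(A)$ is integral defines a linear form on $\Omega(R_L)$, with $\delta T\mapsto\lambda_T(y')\bmod t$. This form vanishes on $\Omega(R_0)$ if it vanishes on all $D_e$.

\begin{proposition}\label{prop:links}
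The space $N_L/N_L^0$ is spanned by links. It has dimension at most one, with two exceptions. In the first, $A$ consists of three steep double points. In the second, there is an involution link with two steep double points, and then each of the two singles is the pivot of a pivot link.
\end{proposition}

\begin{proof}
Suppose first that $\Lambda$ is not free. By Hensel's lemma we can reach $v=0$ without changing the leading terms of the differences $x_a-x_b$. So exchanging opposite vertices preserves the tree spanned by the six $x_a$. A multiple point is cut off by an edge of this tree, so it is preserved or is disjoint from its image. This leaves the involution link, the flat link and the flat shape link, and the involution gives the stated relations. A steep pair consists of opposite vertices. If there are two steep pairs, \eqref{eq:cramer} gives the pivot links.

Now let $\Lambda$ be free. Then $N_L\cap\Omega(S)=0$, and $N_L/N_L^0$ is the space of linear relations among the $D_e$, modulo those that follow from $N_L^0$. Before such relations are imposed, the $D_e$ of one class span a line, except that a triple point with three steep pairs gives a plane. Call a form $g[T]$ \emph{small} if $|g||T|<1$. A relation lifts to a form $\Phi\in t\Lambda(A)$. Expanding in a basis of triples writes $\Phi$ as a sum of at most four small terms, and we may prescribe one member of the basis.

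\emph{Step 1.} Suppose the component of the relation at a triple point $O$ is not a multiple of one $D_e$. Let $\varrho_i$ be the distance from $o_i$ to its nearest neighbor. The coefficient of $y_{o_i}$ in $\Phi$ has absolute value $1/\varrho_i$. In a small admissible term containing two elements of $O$, this coefficient is smaller. Prescribe such a triple as a member of the basis. The other three members must then be $o_i\cup\pi_i$, where $\pi_i$ is a pair outside $O$ whose chord passes closer than $\varrho_i$ to $o_i$. The $\pi_i$ are distinct because the pairs in $O$ are steep. This is a steep shape link. All $\pi_i$ are flat, so there is no other relation.

\emph{Step 2.} Suppose the relation is between $D_{pp'}$ and $D_{qq'}$, in classes $P\neq Q$. Take $\Phi$ in the span of $\lambda_{pp'q}$ and $\lambda_{qq'p}$, and absorb into $\Phi$ all small terms supported on $p,p',q,q'$. Its coefficients at $p,p'$ have absolute value $1/|pp'|$, and those at $q,q'$ have absolute value $1/|qq'|$. Write $\Phi$ as a sum of as few small terms as possible, admissible or not. There are at most three terms, and at most two if only five elements occur. Each further element that occurs lies in at least two terms. If it lies in exactly two, these share no other element, since otherwise they would merge. A small multiple of $[zqq']$ can supply the coefficient at $q'$ only if $z\in Q$.

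With two terms, the triples are therefore $rpq$ and $rp'q'$ after relabeling. Comparing coefficients gives the inequalities of a pivot link. With three terms, the triples are $rzp$, $rp'q$, and either $zqq'$ or $zp'q'$.

If the third triple is $zqq'$, then $z\in Q$ and $|zqq'|<|zq||qq'|$. So $zq$ is steep, and the third term has a coefficient of absolute value $1/|zq|$ at $z$. The first two terms give a pivot link between $pp'$ and $zq$.

If the third triple is $zp'q'$ and $r,z\notin P\cup Q$, we have a triangle link. Here $rz$ is flat, as the first term is small. Otherwise we may assume by symmetry that $z\in Q$ or $r\in P$. Add to the term in $[rp'q]$ the multiple of $[rpq']$ that cancels $y_r$. The result has the same coefficient at $q$ as $\Phi$. Its coefficient at $p$ differs from that of $\Phi$ by the factor
\[
\frac{(x_p-x_z)(x_r-x_{q'})}{(x_r-x_z)(x_p-x_{q'})}\approx1.
\]
So the added term is small, and we again have a pivot link.

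\emph{Step 3.} If there is a relation among three double points but none among two, we may prescribe two members of the basis. The remaining two terms must cover all six elements, and we get a sum link.

Finally, suppose $P$ and $Q$ are the only classes with steep pairs and are joined by a link. One of them is a double point or contains an inner pivot, so its $D_e$ span a line. Two independent relations would give a relation on one class, which Step 1 excludes.
\end{proof}

Call $T\subset B$ \emph{isolated in $B$} if $\lambda_T$ is not in the span of the other triples in $\Lambda(B)/t$. The leaves of a pivot link are isolated in its five elements: change the height of $p$ by its distance to the chord $rq$. Moving $o_i$ shows the same for a steep shape link. If $B$ consists of a triple point that is not thin and an element $d$ on the limit line of $o_1o_2$, then moving $d$ shows that $o_1o_2d$ is isolated in $B$.

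\section{Stresses of distinct points}\label{sec:distinct}

Let $M$ be a set of $m\leq10$ distinct points of the complex plane. In this section a \emph{line} of $M$ has at least three points, and $c(M)=\sum_L(\#L-2)$. A \emph{stress of $M$} is a family $\eta_L\in\langle d[T]:T\subset L\rangle$ with sum zero. The component of $\eta_L$ at a point is the \emph{force} of $L$ on it, and is a multiple of the equation of $L$. So each point in the support receives forces from at least three lines. By Theorem~\ref{thm:CL}, the dimension of the space of stresses is the amount by which the local dimension of the realization space exceeds $2m-8-c(M)$.

A \emph{circuit} is a minimal set of collinear triples whose brackets have dependent differentials. It is \emph{exact} if these brackets define a scheme that is smooth at $M$. Equivalently, they satisfy a linear relation whose coefficients are units of the local ring at $M$. Circuits within a line of at most five points are exact, because the relevant minors are monomials.

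\begin{lemma}\label{lem:nine}
Suppose $M$ has a nonzero stress. Then $m\geq9$.
\begin{enumerate}
\item If $m=9$, all lines have three points and all circuits are exact. If also $c(M)\geq11$, then $M$ is the Hesse configuration.
\item If $m=10$, all lines have at most five points. If one has five, every circuit not contained in a line has at least $12$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
The only set of at most eight points with three lines through each point is the M\"obius--Kantor configuration \cite[\S4.2]{CL38}. It is rigid with $c=8$, so it has no stress.

Let $m=9$, and put a line with at least four points at infinity. Each of its points lies on two lines spanned by the finite points. So it has exactly four points, and the five finite points span four pairs of parallel lines. If three finite points are collinear, these are all the lines spanned. The other two finite points then lie on a parallel line and see the three in the same three directions. This is impossible, because no finite set is invariant under a nonzero translation. Otherwise the two unused chords are disjoint, and we have a pentagon with four diagonals parallel to its sides. Such a pentagon is affinely regular. So $M$ is rigid with $c=10$ and has no stress.

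Thus all lines have three points. Eleven triples on nine points form the affine plane of order three with one line removed. This contains the M\"obius--Kantor configuration and so forces the Hesse configuration. There the stresses form a plane, and the circuits are the four Pappus configurations. If $c(M)\leq10$, a circuit using all lines is exact by Theorem~\ref{thm:CL}. If it omits a line, put that line at infinity. The other nine lines form a cubic graph on six points with three edge directions. The forces at each vertex are a multiple of one fixed relation among three normals, and the multiple changes sign along each edge. So the graph is $K_{3,3}$, and the circuit is a Pappus configuration.

For (2), a line with at least five points forces the support to be all of $M$, by (1). Each of its points needs two chords of the remaining points. So the line has five points, and a circuit contains ten chords and at least two triples on the line.
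\end{proof}

\begin{proposition}\label{prop:eleven}
Every circuit with at most $11$ members is exact.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nine} we may assume that the circuit gives a stress supported on ten points, and that no line of $M$ has five points. If two of its triples lie on one line and exert no force on one of the four points, replace them by the remaining triple. It suffices to treat this smaller circuit. We obtain an incidence structure $\Sigma$ with nonzero forces at all incidences. It has at least $30$ incidences, so it consists of ten or eleven triples, or of nine triples and one quadruple.

The lines of $\Sigma$ are at most eleven points of the dual plane. If their only concurrences are those prescribed by $\Sigma$, then the scheme of the circuit is locally the realization scheme of these points. It is smooth by Theorem~\ref{thm:CL}. Otherwise, either a point $p$ of $M$ lies on a line of $\Sigma$ that is not incident to it in $\Sigma$, or three lines of $\Sigma$ meet at a point $p\notin M$.

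In both cases we put $p$ at infinity in the vertical direction. All finite points of $M$ will lie on three \emph{columns} $x=x_1,x_2,x_3$. Let $\Pi=\prod(x-x_i)$. For a line $\ell$ of $\Sigma$ with equation $y=y_\ell(x)=m_\ell x+c_\ell$, the vertical component of its force in column $i$ is $\nu_\ell(x_i)/\Pi'(x_i)$, for a polynomial $\nu_\ell$ of degree at most one. Its slope $\omega_\ell$ is, up to sign, the force of $\ell$ at infinity. Equilibrium shows that $\sum_\ell\nu_\ell y_\ell^j$ vanishes on each column and has no term in $x^{j+1}$. Hence
\begin{equation}\label{eq:moments}
\sum_\ell\nu_\ell\,y_\ell^{\,j}=0\qquad(j=0,1,2).
\end{equation}
When the circuit has eleven members, they and the extra incidence are twelve equations on a $12$-dimensional moduli space. A stress makes $M$ a non-reduced or non-isolated solution. So there is no stress if elimination leads to a polynomial with simple roots.

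\smallskip
\textbf{Case 1:} $p\in M$. Then $p$ is joined in $\Sigma$ to no point of the extra line. So this line has three points $a_1,a_2,a_3$, and $p$ lies on three triples, which are the columns. Put the $a_i$ at infinity, and call a line of $\Sigma$ through an $a_i$ with two finite points an \emph{edge}. Since the line at infinity exerts no force on $p$, we have $\sum\omega_\ell c_\ell=\sum\omega_\ell m_\ell c_\ell=0$. The coefficient of $x^j$ in \eqref{eq:moments} gives
\begin{equation}\label{eq:slopes}
\sum_\ell\nu_\ell(0)\,m_\ell^{\,j}=0\qquad(j=0,1,2).
\end{equation}
The sum of the $\nu_\ell$ over the lines through $a_i$ is a constant. If $a_i$ lies on just two finite lines, this constant is zero exactly when both are edges joining the same two columns. Write $i,i'$ for the points of column $i$.

Suppose every non-vertical line passes through some $a_i$. Then all three constants vanish, by \eqref{eq:slopes}, so there is no quadruple. After relabeling, two of the $a_i$ carry the edges $12,1'2'$ and $13,1'3'$. If the third carries two edges, $\Sigma$ is the Desargues configuration, which is exact. If it carries three, we may take them to be $12'$, $1'3$, $23'$. The vertical forces form a flow along three paths from $1$ to $1'$. Equilibrium at the first two $a_i$ makes the three flows equal, and their sum is zero. This is a contradiction.

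Otherwise $\Sigma$ has six edges and a line $123$, which we take to be $y=0$. It contains no $a_i$, because $1',2',3'$ do not carry two disjoint edges. By \eqref{eq:slopes}, no two parallel edges now join the same columns. Write $ij$ for the edge from $i'$ to $j$, and $[k]$ for the edge $i'j'$. Parallel edges are disjoint, each $i$ lies on an edge, and each $i'$ lies on at least two. Up to symmetry this leaves seven cases. With $(x_1,x_2,x_3)=(0,1,\kappa)$, eliminating the three heights gives the following polynomials.
\[
\begin{array}{lll|l}
\multicolumn{3}{c|}{\text{parallel edges}}&\text{polynomial}\\ \hline
{[3]},31&12,23&32,21&1\\
{[3]},31&12,23&32,13&\kappa^3-2\kappa^2+\kappa-1\\
{[3]},31&[2],21&12,23&\kappa+1\\
{[3]},32&[2],23&21,13&\kappa^3-\kappa+1\\
{[3]},31&[2],23&32,21&\kappa^3-\kappa^2+1\\
{[3]},31&[2],23&32,13&\kappa-2\\
{[3]},31&[2],23&[1],12&\kappa^3-2\kappa^2-\kappa+1
\end{array}
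\]
All roots are simple, so there is no stress.

\smallskip
\textbf{Case 2:} $p\notin M$, and Case 1 does not occur. The three concurrent lines are the columns. None is a quadruple, since its points would need eight more lines. So the tenth point $z$ lies on no column. Put it at infinity in the horizontal direction. The remaining lines are horizontal lines through $z$, and \emph{transversals}, for which $\nu_\ell$ is constant. Horizontal equilibrium gives $\sum\nu_\ell m_\ell=\sum\nu_\ell m_\ell y_\ell=0$ on each column. Hence the transversals contribute a constant to \eqref{eq:moments}, and
\begin{equation}\label{eq:heights}
\sum_{\ell\ni z}\omega_\ell\,c_\ell^{\,j}=0\qquad(j=0,1,2).
\end{equation}
So four lines pass through $z$.

Suppose one of them is a quadruple, say $y=0$. There are three disjoint transversals, each meeting the quadruple, and each fixes the ratio of two of the other three heights. The product of these ratios is $-1$ or has the form $\pm(x_i-x_j)^2/(x_i-x_k)^2$. Setting it equal to $1$ gives only simple roots.

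Otherwise, label the heights of the four lines so that the columns contain points at heights $\alpha,\beta,\gamma$; $\alpha,\beta,\epsilon$; and $\gamma,\epsilon$. The third column has one more point $e$. One transversal passes through each of $\gamma,\epsilon$ in the third column, and two pass through $e$. Name a transversal by its heights in the first two columns, and take $(x_1,x_2,x_3)=(1,\kappa,0)$. Every point lies on a transversal, which leaves the following cases up to symmetry.
\[
\begin{array}{ccc|l}
\text{through }\gamma&\text{through }\epsilon&\text{through }e&\text{polynomial}\\ \hline
\alpha\beta&\beta\alpha&\gamma\alpha,\ \alpha\epsilon&0\\
\alpha\beta&\beta\alpha&\text{any other pair}&1\text{ or }\kappa+1\\
\alpha\beta&\gamma\alpha&\beta\epsilon,\ \gamma\beta&\kappa^3-\kappa+1\\
\alpha\beta&\gamma\alpha&\beta\alpha,\ \alpha\epsilon&\kappa-2\\
\alpha\beta&\gamma\alpha&\beta\alpha,\ \gamma\epsilon&\kappa^2-\kappa-1\\
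\alpha\beta&\gamma\beta&\beta\alpha,\ \alpha\epsilon&\kappa^3-2\kappa^2-\kappa+1\\
\alpha\beta&\gamma\beta&\beta\alpha,\ \gamma\epsilon&\kappa^3-\kappa^2-2\kappa+1\\
\alpha\beta&\gamma\beta&\beta\epsilon,\ \gamma\alpha&\kappa^3-\kappa^2+2\kappa-1\\
\alpha\epsilon&\gamma\beta&\beta\alpha,\ \alpha\beta&\kappa^3+1\\
\alpha\epsilon&\gamma\beta&\beta\alpha,\ \gamma\epsilon&\kappa+1\\
\alpha\epsilon&\gamma\beta&\beta\epsilon,\ \gamma\alpha&\kappa^2+1\\
\alpha\epsilon&\gamma\alpha&\text{any pair}&\kappa^2-\kappa+1
\end{array}
\]
In the last row the remaining equation determines $\beta$, whose coefficient is $\pm(\kappa+1)\neq0$. So only the first row could carry a stress. There $(\alpha,\beta,\gamma,\epsilon)=(1,\kappa,0,1+\kappa)$. The transversal $\alpha\beta$ is the only one through $(\kappa,\beta)$ and the only one through $(0,\gamma)$, so $\omega_\beta=-\omega_\gamma$. But \eqref{eq:heights} gives $\omega_\beta/\omega_\gamma=(\kappa+1)/(\kappa-1)\neq-1$.
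\end{proof}

\begin{proposition}\label{prop:base}
If the base $M$ of $\cf$ has a nonzero stress, then $\cA$ is smooth.
\end{proposition}

\begin{proof}
Suppose first that all classes are singles and all circuits are exact. Run through the thin triples in order of increasing $|T|$, and keep those whose differential is independent of the ones already kept. By exactness, every other $\lambda_T$ is an $R_0$-linear combination of the kept ones. So $\cA$ arises from $R_0$ by dilatations and is smooth. This argument applies to any number of elements.

Let $m=9$, with double point $\{p,z\}$. By Lemma~\ref{lem:nine}, the ring of the nine elements other than $z$ is smooth. Consider the lines $\{p,z,a,b\}$ on which $pz$ is steep. Choose the names $p,z$ so that $|zab|<|pab|$ on at most half of them. There are then at most two lines with this inequality, and at most one if $pz$ is pinned. Adjoin the displacement vector of $pz$ and dilate along these $[zab]$. If $pz$ is pinned, also dilate along the bracket of $z$ with its nearest chord on the limit line of $pz$. These are at most two dilatations with independent differentials, and they make all brackets monomials.

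Let $m=10$, and let $C$ be a circuit that is not exact. A circuit with $13$ members is exact, since twelve of them cut out the $\PGL_3$-orbit of $M$. So $C$ has $12$ members, by Proposition~\ref{prop:eleven}. Eleven of them define a smooth curve modulo $\PGL_3$, on which the twelfth is nonzero. Thus $M$ is rigid, and its space of stresses has dimension $c(M)-12$.

We claim that $c(M)=13$. Suppose $c(M)\geq14$. If a point lies on exactly three lines, the other nine have $c\geq11$ and form the Hesse configuration. But no further point lies on three Hesse lines. So every point lies on four lines, and counting gives one line with four points and twelve with three. Put the first at infinity. The six finite points carry four perfect matchings by parallel chords. Since $K_6$ has a unique $1$-factorization, five of the points form an affinely regular pentagon, and the sixth lies on four tangents to its circumscribed conic. This is impossible.

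There are no links, so the stresses of $\cf$ are those of $M$ and form a line. Choose a basis of triples for the module $\Lambda$ of each line. These thirteen triples contain one circuit. If it is exact, it gives a relation $\sum u_j[T_j]=0$ with units $u_j\in R_0$. Otherwise it omits one triple $T'$, which is a parameter on the curve cut out by eleven of its members. We then get $\sum u_j[T_j]+u[T']^k=0$ with units $u_j,u$. In both cases all terms are free, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Combinatorial classification of stresses}\label{sec:class}

In this section the base has no nonzero stress, and $\eta$ is a nonzero stress of $\cf$.

\subsection{Loads}
At each multiple point, the components of the $\eta_L$ along its displacement vectors sum to zero. We call this \emph{equilibrium}. The spaces $N_L^0$ contribute the differentials of the directions of pinned pairs, and of the angle of a thin triple point. These contributions are independent. So if $\eta_L\in N_L^0$ for all $L$, then $\eta$ is a stress of the base. Hence some $\eta_L$ involves a link.

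We say that $L$ \emph{loads} a class if the links in $\eta_L$ have a nonzero component along its displacement vectors. A \emph{length load} is a multiple of $\delta$ of one coordinate difference. A \emph{shape load} is a multiple of $\delta$ of a ratio of two differences. Shape loads occur at the triple points of a shape link, and at the class of an inner pivot. All other loads are length loads.

\begin{lemma}\label{lem:loads}
No line loads three classes. A loaded class is one of the following.
\begin{enumerate}
\item It has two length loads, which can be taken on the same pinned pair.
\item It is a triple point with two shape loads, at most one from an inner pivot. If both come from shape links, it is thin.
\item It is a triple point with one shape load, is neither nested nor thin, and has three pinned pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
A line loading a class contains at least three other elements. The only exception is a five-element line whose inner pivot lies in that class, and a class has at most one such line. So a class has at most two loads. Shape loads and directions are invariant under scaling the class, and length loads are not. Hence length loads come in twos. If the two are on the same pair, equilibrium requires the pair to be pinned.

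Let a triple point have length loads on $o_1o_2$ and $o_1o_3$, from lines $L$ and $L'$. These lines have six elements each, so one element lies on neither. If the class is nested, scaling the short pair shows that it is $o_2o_3$, and we may replace $o_3$ by $o_2$. If it is thin and not nested, sliding $o_2$ along its limit line violates equilibrium. In the remaining case, we may exchange the two ends of a flat pair in a link. This settles the matter if $o_2o_3$ is flat on $L$ or $L'$. If it is not, equilibrium at $o_2$ and $o_3$ pins all three pairs. Then $o_1o_3$ is flat on $L$ and $o_1o_2$ is flat on $L'$, so both loads can be moved to $o_2o_3$.

Suppose two shape links meet at a triple point that is not thin. All its pairs are steep on both lines, and only the tenth element can pin a direction. So the two ratios vary independently, which violates equilibrium. A single shape load on a nested or thin class cannot be balanced either. On any other triple point it exerts a force at each element, and balancing it needs both pairs there.

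A line loading three classes consists of three double points. The second line loading each of them contains at least three of the four remaining elements. Three such lines exist only if three of these elements form a class. Two of the lines would then have five elements and an inner pivot in that class, which is impossible.
\end{proof}

So the loaded classes and their lines form paths and cycles. Along such a component, equilibrium determines the coefficients of the links up to one scalar. Multiply the link relations and eliminate the displacement vectors, using the pinned directions. This gives a relation $u=1$ on the positions of the classes. If no other link is involved, $\delta u$ must be a combination of the collinearity conditions of the base. That is, \emph{$u$ has a critical point on the realization space of the base}.

We will use the following fact. Let $g$ be one of the six maps
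\[
X,\quad 1/X,\quad 1-X,\quad 1/(1-X),\quad X/(X-1),\quad (X-1)/X.
\]
Then, apart from the identity $X=X$,
\begin{equation}\label{eq:anharmonic}
\text{the equation $X=\pm g(X)$ has only simple roots in $\C\setminus\{0,1\}$.}
\end{equation}

\subsection{The three types}
In each of the following types the named triples are thin, and we call them \emph{leaves}.

\emph{Pappus type.} Nine elements carry nine leaves that form a Pappus configuration. On a line containing a leaf, these elements form one of the following: a single leaf, a pivot link, a steep shape link, or a non-thin triple point together with one other element.

\emph{Quadrangular type.} The elements are $b_1,\dots,b_4$ and $a_{ij}$. The leaves are the six triples $b_ib_ja_{ij}$ and a quadrilateral with $a_{ij}$ opposite $a_{kl}$. A line containing a leaf consists of one link or one leaf, except that $a_{kl}$ may join $b_ib_ja_{ij}$, and $b_l$ may join a leaf $a_{ij}a_{jk}a_{ik}$. If $a_{ij}$ and $a_{kl}$ form a class, they lie on an involution link or a flat link.

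\emph{Rectangular type.} There are two singles $r,r'$, and eight leaves saying that the other elements form two quadrangles whose sides pass alternately through $r$ and $r'$. Either corresponding vertices form four double points, each pinned along a diagonal, or one quadrangle forms two double points on the line $rr'$, one on each diagonal of the other quadrangle.

Recall that three triangles, each inscribed in the next with matching labels, form a Pappus configuration. These triads also index cones of the tropical Pappus variety \cite[\S6]{HJJS}.

\begin{proposition}\label{prop:class}
The space of stresses has dimension one, and $\cf$ is of Pappus, quadrangular or rectangular type.
\end{proposition}

\begin{proof}
\textbf{Case 1: there are no loads.} Only involution links occur in $\eta$. Two lines with such links would contain all ten elements, leaving no collinearity to balance $d\bar v$. So there is one such line $L$. A class off $L$ that receives a force lies on three lines of the base. Hence the four elements off $L$ are singles in general position, and their six chords meet $L$ in classes.

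By Desargues's involution theorem, the resultant of these chords on $L$ is the differential of a second involution condition. It is proportional to $d\bar v$, so both involutions permute the same $k$ classes. They act on $M_{0,k}$ as reflections, with the same tangent mirror at our point. They generate a finite group, so they act identically. For $k\geq5$ they are therefore the same permutation. If they are the same permutation, the type is quadrangular. Otherwise $k=4$, the classes are harmonic, and the fixed pairs are complementary. This is the second rectangular type. No other line has five elements, so the stress is unique up to scale.

\smallskip
In the remaining cases we list the possible components. In each of them, every other line has at most five elements and carries no link. An involution link can occur only on a line of the component, and it cannot support a stress alone, since fewer than four classes lie off that line. So the space of stresses has dimension one.

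\smallskip
\textbf{Case 2: a cycle of length loads.} Each side contains a third class. So the cycle is a triangle, or a quadrangle of double points with two singles at its diagonal points. The latter is the first rectangular type.

Take the vertices $P_i$ of a triangle as coordinate points. Use the coordinates $X_3/X_2$, $X_1/X_3$, $X_2/X_1$ on the opposite sides. Suppose all three sides carry pivot links, with pivots $r_i$ at $\kappa_i$. Let the pinned direction at $P_i$ meet the opposite side at $\mu_i$. The links give
\[
\frac{\mu_1\mu_2\mu_3}{\kappa_1\kappa_2\kappa_3}=-\varepsilon,
\]
where $\varepsilon=1$ if their six leaves form two triangles and $\varepsilon=-1$ if they form a hexagon. If $\mu_i=\kappa_i$ for all $i$, then $\varepsilon=-1$ and the type is Pappus. Otherwise the tenth element $z$ is a single.

Suppose $z$ lies on no side. Let $\rho_i\kappa_i$ be the coordinate of its projection from $P_i$. The $\rho_i$ are coordinates for the base. The possible collinearities are $\rho_i=1$ for $P_izr_i$, and $\rho_1\rho_2\rho_3=-1$ for $r_1r_2r_3$, and $\rho_1+1/\rho_3=1$ for $zr_1r_3$, with its cyclic shifts. We have $u=\pm\prod_{i\in J}\rho_i$, where $J=\{i:\mu_i\neq\kappa_i\}$. This is critical only if $r_1,r_2,r_3$ are collinear and $\rho_i=1$ for all $i\notin J$. Then all three pairs point to $z$ and $\varepsilon=1$. This is a Desargues configuration, of quadrangular type.

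Suppose $z$ lies on the side opposite $P_3$. If this side carries an involution link, either of its singles is a pivot. So we may take $\mu_3=\kappa_3$, and the type is Pappus. Otherwise the cross-ratio of the four classes on this side varies freely, and $u$ is a nonconstant M\"obius function of it. The same holds if the side carries a triangle link. So $u$ is not critical.

It remains to consider a flat link on the side opposite $P_3$. Let $c,c'$ be its other two vertices, with $P_3$ pinned toward $c$. Then $u=\pm c'\kappa_1\kappa_2$, which is critical only if $r_1,r_2,c'$ are collinear. The sign must then be negative. This says that opposite chords of the four elements off this side pass through opposite vertices, so the type is quadrangular.

\smallskip
\textbf{Case 3: there is a shape load.} By Lemma~\ref{lem:loads} there is a shape link, at a triple point $O$. If $O$ is not nested, the other three elements of the link are singles or a non-nested triple point. If $O$ is nested, they are a flat double point and a single, or a nested triple point. In the nested case the component has no ends. The four elements off the link cannot supply two more vertices, so the component is a triangle. A triple point is flat on at most one line, and the same holds for a double point. This leaves six possibilities.

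\smallskip
(a) \emph{Three triple points, joined by three shape links.} Each is flat on one line and steep on the other. The links say that $\sigma(O)$ is unchanged by a permutation of $O$. Equilibrium forces the permutation to be trivial, by \eqref{eq:anharmonic}. In the nested case this holds because exchanging the short pair changes the sign of $\sigma(O)$. The type is Pappus.

\smallskip
(b) \emph{Two shape links at $O$, with remaining elements $a_i$ and $b_i$.} These are all singles, or $a_1a_2$ and $b_1b_2$ are double points joined by a pivot link whose pivot is the tenth element $z$. In the first case $u=\sigma(a)/\sigma(b)$. If it is critical, each $a_i$ lies on a line with $z$ and some $b_j$, and \eqref{eq:anharmonic} gives $j=i$. In the second case $u$ is, up to sign, the Menelaus ratio of $z,a_3,b_3$. So these are collinear, and the sign gives the leaves $za_1b_1$, $za_2b_2$. Since $O$ is thin, and steep on at least one of the two lines, the type is quadrangular.

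\smallskip
(c) \emph{Shape links join $O$ to three singles $a_i$ and to a triple point $O'$ with three pinned pairs.} The ratio $\sigma(O')$ equals the ratio $\sigma$ of the directions of its three sides, taken in the pencil at $O'$ with the line $OO'$ at infinity. If one direction points to no $a_i$, it points to the tenth element, which then moves freely. Otherwise \eqref{eq:anharmonic} shows that the type is Pappus.

\smallskip
(d) \emph{A shape link joins $O$ to $P=\{a_1,a_2\}$ and $a_3$, an inner pivot joins $O$ to a pair $d_1d_2$ in a class $Q$, and a link of length loads joins $P$ to $Q$.} Suppose the last link has a pivot $r$. Take $P,Q,O$ as coordinate points, with $a_3=(1,0,1)$ and $r=(1,1,0)$. Let $\alpha$, $\beta$, $\gamma$, $\zeta$ be the vectors $a_2-a_1$, $d_2-d_1$, $o_2-o_1$, $o_3-o_1$. Label $Q$ so that $o_1o_3d_2$ is a leaf. The links read
\[
\alpha_3\approx\gamma_2/\zeta_2,\qquad\beta_1\approx\gamma_1/\zeta_2,\qquad\alpha_3\approx\varepsilon\beta_3,
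\]
where $\varepsilon=1$ if $a_1d_2r$ is a leaf and $\varepsilon=-1$ otherwise. So $\gamma_2/\gamma_1=\varepsilon\beta_3/\beta_1$ at the closed point, and equilibrium pins both directions. If they point to $r$ and $a_3$, then $\varepsilon=1$ and the type is Pappus. A single $z$ on the line $PQ$, including a triangle link there, is treated as in Case 2. Otherwise a direction points to a single $z=(1,\rho,\rho')$ off the sides. Then $u$ is $\pm\rho$, $\pm\rho'$ or $\pm\rho/\rho'$, and only the coordinates different from $1$ occur. The possible collinearities are $\rho=1$, $\rho'=1$ and $\rho+\rho'=1$, so $u$ is not critical.

\smallskip
(e) \emph{Shape links join $O$ to $P,a_3$ as in (d) and to a triple point $O'$, and an inner pivot joins $O'$ to $P$.} Use the notation of (d), with $O'$ as the second coordinate point and $\gamma,\zeta$ formed from $O'$. The links give $\gamma_1/\zeta_1\approx\alpha_3\approx\varepsilon\gamma_3/\zeta_1$, where $\varepsilon=1$ if $o_1'o_3'a_2$ is a leaf. If $\gamma$ points to $a_3$, then $\varepsilon=1$ and the type is Pappus. Otherwise it points to the tenth element, which moves freely.

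\smallskip
(f) \emph{A shape link joins $O$ to three singles $a_i$, and $O$ has three pinned pairs.} Put this line at infinity with $O$ vertical, and let the side opposite $o_i$ point to the class $d_i$. The relation says that $X=\sigma(a)$ equals the ratio $\sigma(d)$ of the abscissae of the $d_i$. Its differential exerts a horizontal force on each of their three columns. Call a non-vertical line of the base a \emph{bar} if it carries a nonzero stress. A finite class lies on no bar or on at least two, and each of the three columns has a class on a bar.

If only one class in each column lies on bars, and no other class does, the bars form a triangle with directions $a_1,a_2,a_3$. By \eqref{eq:anharmonic} the type is Pappus. So suppose a fourth class $z$ lies on a bar.

If $z$ is in a fourth column, it lies on three bars $zd_i$, with the three directions $a_j$. If the $d_i$ are collinear, their line rotates freely and $u$ is not critical. Otherwise exactly two chords $d_id_j$ are bars, each parallel to $zd_k$, and the four points form a parallelogram. The relation becomes $X=-g(X)$, which is not critical.

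If $z$ is in the column of $d_1$, then $zd_2$, $zd_3$, $d_1d_2$, $d_1d_3$ are bars. In terms of their slopes,
\[
\sigma(d)=\frac{m_{d_1d_3}-m_{zd_3}}{m_{d_1d_2}-m_{zd_2}}.
\]
This is $\pm1$ or $\pm g(X)$. It is not identically $X$, since bars through one point have different directions. So $d_2d_3$ is also a bar. The triangles $d_1d_2d_3$ and $zd_2d_3$ then form a parallelogram, $X=-1$, and $d_2d_3$ has direction $a_1$. One of these two triangles completes a Pappus configuration.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For each of the three types we now give an identity to which Lemma~\ref{lem:criterion} applies. For a leaf $abc$ and two other elements $e,f$, a Pl\"ucker relation gives
\[
\theta(a;b,c;e,f):=\frac{[abe][acf]}{[abf][ace]}=1\pm\frac{[abc][aef]}{[abf][ace]}.
\]
We call this a \emph{factor} of the leaf. An identity $\prod\theta_j=1$ telescopes to
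\begin{equation}\label{eq:telescope}
\sum_j\theta_1\cdots\theta_{j-1}(\theta_j-1)=0.
\end{equation}
In the identities below, each leaf has one factor and its bracket occurs in only one term. We call the leaf \emph{free} if that term is free.

\subsection{The quadrangular type}

\begin{proposition}\label{prop:quadrangular}
In the quadrangular type, $\cA$ is smooth.
\end{proposition}

\begin{proof}
Consider a triangle $b_ib_jb_k$ and the expression $\theta(a_{jk};a_{ij},a_{ki};b_i,b_k)$. It is the product, over the three oriented sides, of ratios $[a_{ij}eb_i]/[a_{ij}eb_j]$, where $e$ is one of the other two $a$'s of the triangle. We call it the Menelaus ratio of the triangle.

Suppose the quadrilateral consists of the $a_{ij}a_{jk}a_{ik}$. Each Menelaus ratio is then a factor. Multiply them over the four faces of the oriented tetrahedron. The two ratios belonging to an edge combine to a factor of $b_ib_ja_{ij}$. This gives an identity with ten factors.

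Otherwise the quadrilateral consists of the $a_{ij}a_{ik}a_{il}$. With $(i,j,k)$ running over the cyclic shifts of $(1,2,3)$, put
\[
U=\prod\frac{[b_4b_ia_{ij}]}{[b_4b_ia_{ki}]}.
\]
Up to factors of the leaves $b_ib_ja_{ij}$, this is the Menelaus ratio of $b_1b_2b_3$, which is $1$ plus a monomial. On the other hand, factors of the leaves $b_4b_ia_{i4}$ replace $b_i$ by $a_{i4}$ in $U$. Factors of the leaves $a_{i4}a_{ij}a_{ki}$ then replace $b_4$ by another element of the leaf $a_{14}a_{24}a_{34}$. What remains is a Menelaus ratio that is a factor of this last leaf. So we get \eqref{eq:telescope} with ten leaf terms and one more term.

No bracket $[a_{ij}b_kb_l]$ or $[a_{ij}a_{kl}b_m]$ occurs in either identity, and no $[a_{ij}a_{jk}b_l]$ occurs in the first. The leaves of links are free, by Lemma~\ref{lem:quad} and the end of \S\ref{sec:line}. On any other line, the leaf is the only bracket that occurs. It is free unless $a_{ij}a_{kl}$ is a steep pair and $|b_ib_ja_{kl}|<|b_ib_ja_{ij}|$.

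Exchanging the names $a_{ij}$ and $a_{kl}$ within a class preserves the quadrangular type. If possible, choose them so that this exception occurs on neither of the lines $b_ib_j$, $b_kb_l$. If this is not possible, the pair is steep on both lines, and we can make the exception occur only on $b_ib_j$. Then $\delta[b_ib_ja_{ij}]$ is $\delta$ of the width of the pair across that line.

Now vary the displacement vector of the pair parallel to the line $L$ of its link, fixing all else in $R_0$. The pair is flat on no line through a second class, except possibly $L$. So this variation annihilates every $N_{L'}$ and extends to a tangent vector. By Lemma~\ref{lem:quad}(2), we may choose the extension to vanish on all brackets on $L$ and on all other leaves. It changes the width across $b_ib_j$, so this leaf is free too.
\end{proof}

\subsection{The rectangular type}

We use the following observation. Let $\tau,\mu_1,\dots,\mu_{12}$ generate the maximal ideal at a smooth point of a $12$-dimensional variety over $\C$. Suppose that, modulo $d\tau\neq0$, the unique relation among the $d\mu_j$ involves all of them. Then
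\begin{equation}\label{eq:rigid}
\sum_j u_j\mu_j+F(\tau)=0,
\end{equation}
where the $u_j$ are units and $F(\tau)$ is zero or a unit times a power of $\tau$. Below, $\tau$ and the $\mu_j$ are Laurent monomials in brackets and lie in $t\cA$. So the units are constant modulo $t$.

\begin{proposition}\label{prop:rectangular}
In the rectangular type, $\cA$ is smooth.
\end{proposition}

\begin{proof}
Choose projective coordinates that put $r$ and $r'$ at infinity on the two axes, so that both quadrangles are nearly rectangles.

Suppose there are four double points. Put two opposite vertices of one rectangle at $\pm(1,1)$, and let $\tau$ be the horizontal width of one double point. As parameters take $\tau$ and the other eleven deviations from $(\pm1,\pm1)$, divided by $\tau$. For the $\mu_j$ take, divided by $\tau$, the eight leaves and one bracket $[pp'q]$ for each double point $\{p,p'\}$. Here $q$ is the element of the opposite class that makes it smallest. At $\tau=0$, the relation among the $d\mu_j$ comes from following the displacement once around the rectangle, and it involves all twelve. The leaves are isolated. The two chosen triples on a diagonal form a basis of its lattice, and no pair there is steep. So all $\mu_j$ are free.

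Now suppose the rectangles are $b_1b_2b_3b_4$ and $pqp'q'$, with $\{p,p'\}$ on the diagonal $b_1b_3$. Normalize so that $b_1=-b_3=(\tau,\tau)$ and $p$ has abscissa $1$. Then $|\tau|<1$, and both $pqp'q'$ and $\tau^{-1}b_1b_2b_3b_4$ are close to the square $(\pm1,\pm1)$. As parameters take $\tau$ and the eleven deviations from this square. For the $\mu_j$ take the eight side defects of these two squares, and the vertical offsets $n_p,n_{p'},n_q,n_{q'}$ from the lines $b_1b_3$ and $b_2b_4$. The diagonals of a rectangle have opposite slopes. So the relation at $\tau=0$ involves the eight defects, $n_p-n_{p'}$ and $n_q-n_{q'}$. The eight defects are free.

Say $|n_p|\leq|n_{p'}|$. Suppose $pp'$ points to some $b_i$, and choose it with $|pp'b_i|$ smallest. Replace $n_{p'}$ by $[pp'b_i]$, whose differential modulo $d\tau$ is $\pm d(n_p+n_{p'})$. The observation still applies. Both terms are free, since they belong to different lines or form a basis on the diagonal.

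Otherwise $pp'$ is steep on the diagonal. If $|n_p|<|n_{p'}|$, then $n_p$ is free, and so is $n_{p'}$ by the last paragraph of the previous proof. If $|n_p|=|n_{p'}|$, use the tangent vector that translates the chord $b_1b_3$ in the original coordinates. Here $p$ and $p'$ have opposite heights over the chord $rr'$, to leading order. So this vector changes $n_p$ and $n_{p'}$ by opposite amounts and fixes the other terms. It shows that $\rho\neq0$ whenever these two terms are maximal. Treat $qq'$ in the same way. At least one maximal term of \eqref{eq:rigid} is not $F(\tau)$, so $\rho\neq0$.
\end{proof}

\subsection{The Pappus type}

Choose three of the nine elements, $e_1,e_2,e_3$, no two on a common leaf. Each leaf has the form $e_ibc$, with $b$ and $c$ running through two fixed triples. The product of the nine factors $\theta(e_i;b,c;e_{i+1},e_{i+2})$ is $1$. Each leaf is isolated among the nine elements on its line. So only the tenth element $z$ can prevent a leaf from being free.

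Let a line $L$ contain $z$ and a leaf $T$, and put $B=A_L\setminus z$. If $\Lambda$ is not free, $T$ is a leaf of the involution link and is free. So assume that $\Lambda$ is free. A \emph{chord} is now a pair $\pi\subset B$ with $\pi\cup z$ admissible. Let $h_\pi(a)$ be the height of $a$ above $\pi$. Let $\pi$ be a chord nearest to $z$. Let $\pi'$ be nearest to $z$ among the chords disjoint from $\pi$, if there are any. We say that $z$ is \emph{at a crossing} if it is strictly nearer to $\pi'$ than to every chord meeting both $\pi$ and $\pi'$. We say that $z$ \emph{replaces} $a\in T$ if substituting $z$ for $a$ decreases $|T|$.

\begin{lemma}\label{lem:extra}
If $T$ is not free, then $z$ replaces some $a\in T$, and one of the following holds.
\begin{enumerate}
\item The element $z$ is strictly nearer to $a$ than any other element is.
\item The element $z$ is at the crossing of $T\setminus a$ with a chord through $a$.
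\item The set $B$ is a pivot link with pivot $a$, and $z$ is at the crossing of the chords $pq$ and $p'q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For chords with a common element, the difference of the heights $h(z)$ is a multiple of one triple of $B$. Since $B$ has at most five elements, $\Lambda(A_L)$ is spanned by $\Lambda(B)$, $\lambda_{\pi\cup z}$ and $\lambda_{\pi'\cup z}$. The last is needed only at a crossing. Take a height vector $y'$ on $B$ that isolates $T$, and extend it by placing $z$ on $\pi$.

At a crossing, $y'$ can be corrected to be integral on $\Lambda(A_L)$ unless $\lambda_T$ occurs in the leading term of the form $\Psi=h_\pi(z)-h_{\pi'}(z)$ on $B$. Suppose $\pi\cup\pi'$ contains a leaf. It consists of one of the two chords and an element $a$ of the other, and no other leaf occurs in $\Psi$. If this leaf is $T$, the definition of a crossing shows that $z$ replaces $a$. This is (2).

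Otherwise $B$ is a pivot link and $\pi\cup\pi'=\{p,p',q,q'\}$. The steep chords $pp'$, $qq'$ do not cross on $L$. A crossing of $pq'$ and $p'q$ would force $z$ to be the harmonic conjugate of the pivot, contrary to the smoothness of $R_L$ over $S$. For $pq$ and $p'q'$, with pivot $a$, we have
\[
\Psi=h_\pi(a)-h_{\pi'}(a)+(x_z-x_a)\cdot(\text{difference of the slopes}).
\]
The first two terms are multiples of the two leaves, and neither leaf occurs in the leading part of the third. So $\lambda_T$ occurs only if $z$ replaces $a$ in $T$. This is (3).

It remains to make $y'$ vanish on $D_{za}$ when $za$ is steep. We have $|h_\pi(a)|\leq|za|$, and the value of $D_{za}$ is proportional to $h_\pi(a)(y')/(x_z-x_a)$ modulo $t$. It vanishes unless $T=\pi\cup a$ and $|h_\pi(a)|=|za|$. In that case $z$ is strictly nearest to $a$, because $T$ is a leaf. If $|h_\pi(z)|=|za|$, we can adjust the height of $z$ to cancel the value. If not, $z$ replaces $a$, and this is (1).
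\end{proof}

\begin{proposition}\label{prop:pappus}
In the Pappus type, $\cA$ is smooth.
\end{proposition}

\begin{proof}
We are done if at most one leaf is not free. On a pivot link whose pivot is not inner, the crossings in Lemma~\ref{lem:extra} lie in the class of $a$. The crossing in (3) always does.

Suppose $z$ is a single. Then only (2) can occur, and only on a line through a non-thin triple point. There is at most one such class, and $z$ lies on just one line through it. So at most one leaf is not free.

Suppose $z$ is strictly nearer to some $a$ than any other element is. Every leaf that is not free then contains $a$, and $z$ replaces $a$ in it. If there are two such leaves, exchange the roles of $z$ and $a$. The result is again of Pappus type. This is clear unless $a$ is a pivot. In that case one of the two leaves belongs to its link, and it follows that $z$ is a pivot too. After the exchange, at most one leaf is not free.

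In the remaining case, $z$ lies in the class of a pair $pp'$ and $|zp|,|zp'|\geq|pp'|$. This pair belongs to two pivot links, with leaves $pqr$, $p'q'r$ and $psr'$, $p's'r'$. Only (2) can occur, at most once on each of these lines, and it makes $za$ flat on that line. So if two leaves are not free, we may assume that $z$ is at the crossing of $qr$ with $pq'$ and at the crossing of $s'r'$ with $p's$. Then $|zp|=|zp'|=|pp'|$. Take $\{e_1,e_2,e_3\}=\{p,q',s'\}$ and put the factors of $pqr$ and $p's'r'$ first in \eqref{eq:telescope}. The two crossings show that these terms have absolute values $|qq'|$ and $|ss'|$. If one of the pivots is inner, these differ. So some maximal term is free, and we are done.

Otherwise we are in Case 2 of \S\ref{sec:class}. Let $r''$ be the third pivot. Take $p,q,s$ as coordinate points and normalize
\[
r=(1,1,*),\qquad r'=(\kappa,*,1),\qquad r''=(*,1,1),\qquad p'=(1,\tau,*).
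\]
As parameters take $\tau$, $\kappa$, the eight other small coordinates of the nine elements divided by $\tau$, and
\[
\mu'=[zpq']/\tau^2,\qquad\mu''=[zp's]/\tau^2.
\]
Let $\mu_1,\dots,\mu_9$ be the nine leaves divided by $\tau$, with $zqr$ and $zs'r'$ in place of $pqr$ and $p's'r'$. At $\tau=0$ this substitution changes nothing, and the $\mu_j$ satisfy one linear relation involving all of them. Hence
\[
\sum_j u_j\mu_j=\tau\,G(\tau,\kappa,\mu',\mu'')
\]
with units $u_j$. The chords $qr$ and $s'r'$ through $z$ miss $p$ and $p'$ by $\tau^2(1\pm\mu')$ and $\tau^2(\kappa\pm\mu'')$, to leading order. So Pappus's theorem shows that, at $\tau=0$, the function $G$ is a unit times $1+\kappa\pm\mu'\pm\mu''$.

On each of the two lines through $z$ that carry pivot links, the three triples just named form a basis of the lattice together with one steep triple. Hence the $\mu_j$, $\mu'$ and $\mu''$ are free. If $G$ is a unit, only the term $\tau G$ can fail to be free. Otherwise $\kappa$ reduces to $-1$, so $rr'r''$ is thin. Its bracket is free and can replace $\kappa$ as a parameter. Then $G$ is a function of $\tau$ plus a combination of $[rr'r'']$, $\mu'$ and $\mu''$ with unit coefficients. Again at most one term is not free.
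\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cf$ be as in Lemma~\ref{lem:reduce}. If its base has a nonzero stress, then $\cA$ is smooth by Proposition~\ref{prop:base}. If $\cf$ has no nonzero stress, then $\cA$ is smooth by Lemma~\ref{lem:criterion}. Otherwise Proposition~\ref{prop:class} applies, and $\cA$ is smooth by Propositions \ref{prop:quadrangular}, \ref{prop:rectangular} and \ref{prop:pappus}.
\end{proof}

\end{document}
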